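\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\inv}{^{-1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}

\begin{document}

\title{Shift Graphs of Marked Groups Satisfy an Asymptotic Borel Vizing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every Schreier graph of a Borel action of a marked group with a symmetric generating set of size $d$ has a Borel edge coloring with $d+O(d^{2/3})$ colors. In particular, the Borel edge chromatic number of the shift graph of the free group $\F_n$ is $(2+o(1))n$, where the previous upper bound was $3n$. This gives asymptotic answers to questions of Kechris and Marks and of Weilacher. We also show that the Borel list edge chromatic number is at most $d+t+O(d^{2/3})$, where $t$ is the number of generators of order two, and that this is sharp up to the error term for the shift graph of every marked group whose Cayley graph is a tree.
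\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a standard Borel space. By a \textit{Borel graph} on $X$ we mean a Borel relation $G \subset X \times X$ which is symmetric and irreflexive, so loops and parallel edges are excluded. We write $E(x)$ for the set of edges at a vertex $x$, and $N[x]$ for the set consisting of $x$ and its neighbors. All of our graphs have finite maximum degree. An \textit{edge coloring} of $G$ is a function on its edges which is injective on every $E(x)$. The \textit{Borel edge chromatic number} $\chi_B'(G)$ is the smallest number of colors in an edge coloring which is a Borel function.

If $G$ has maximum degree $\Delta$ and no definability is required, then $\Delta+1$ colors suffice by Vizing's theorem. In the Borel setting the greedy algorithm gives $\chi_B'(G) \leq 2\Delta-1$ \cite{KST}, and Marks \cite{M16} showed that this cannot be improved, even for acyclic graphs. See \cite{KM} for a survey of the subject.

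We are interested in graphs that come from group actions. A \textit{marked group} is a group $\Gamma$ together with a finite symmetric generating set $S$ not containing the identity. We call $d=|S|$ its \textit{degree}. The \textit{Schreier graph} of a Borel action of $\Gamma$ on $X$ joins $x$ to $s \cdot x$ whenever $s \in S$ and $s \cdot x \neq x$. For a set $Y$, let $F(Y^\Gamma)$ be the set of points with trivial stabilizer for the shift action of $\Gamma$ on $Y^\Gamma$. The Schreier graph on $F(2^\Gamma)$ is called the \textit{shift graph}, and we denote it by $F(2^\Gamma)$ as well. Each of its components is a copy of the Cayley graph. By a theorem of Seward and Tucker-Drob \cite{ST}, every free Borel action of $\Gamma$ has a Borel equivariant map to $F(2^\Gamma)$, so among free actions the shift is the hardest to color.

A Schreier graph can be colored one generator at a time. A generator of order two spans a matching and needs one color. Any other pair $\{s,s\inv\}$ spans a graph of maximum degree at most two, for which three colors suffice. Thus
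\begin{equation}\label{eq:trivial}
d \leq \chi_B'(F(2^\Gamma)) \leq \tfrac{3}{2}d.
\end{equation}
The upper bound is attained by $\Z$, whose shift graph has no Borel edge 2-coloring. The basic question is whether each further generator costs a further spare color. The test case is the free group $\F_n$ with its standard generators, where (\ref{eq:trivial}) gives the bounds $2n$ and $3n$. It appears in the survey of Kechris and Marks (\cite{KM}, Problem 5.37 in the numbering used in \cite{W20}):

\begin{prob}\label{prob:free}
What is $\chi_B'(F(2^{\F_n}))$?
\end{prob}

The group $(\Z/2\Z)^{*2n}$ has the same Cayley graph as $\F_n$, and its shift graph needs only $2n$ colors. Weilacher \cite{W20}, having shown that the Cayley graph of a marked group does not determine the Borel vertex chromatic number of its shift graph, proposed this pair as a way to attack the following (\cite{W20}, Problem 5):

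\begin{prob}\label{prob:iso}
Can the shift graphs of two marked groups with isomorphic Cayley graphs have Borel edge chromatic numbers which differ by more than one?
\end{prob}

There is a real obstacle to improving on $3n$. Each generator of $\F_n$ needs its third color only on a very sparse set of edges, and one would like to keep these sets apart so that they can share a color. Marks' theorem (Lemma \ref{lem:marks} below) implies that this is impossible: however the sets are chosen, some vertex meets all $n$ of them. In this paper we prove that, nevertheless, the lower bound in (\ref{eq:trivial}) is asymptotically correct for every group. Here and throughout, the constants implicit in $O(\cdot)$ are absolute.

\begin{theorem}\label{th:main}
Let $G$ be the Schreier graph of a Borel action of a marked group of degree $d$. Then
\[ \chi_B'(G) \leq d + O(d^{2/3}). \]
\end{theorem}

\begin{cor}\label{cor:main}
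We have $\chi_B'(F(2^{\F_n})) = 2n+O(n^{2/3})$. If two marked groups of degree $d$ have isomorphic Cayley graphs, then the Borel edge chromatic numbers of their shift graphs differ by $O(d^{2/3})$.
\end{cor}

This answers Problem \ref{prob:free} asymptotically and shows that the difference in Problem \ref{prob:iso} is always of lower order. We do not settle the exact form of either problem. For vertex colorings the situation is different: the Borel chromatic numbers for two marked groups with the same Cayley graph can be $k+1$ and $2k-1$ \cite{W22}.

Earlier bounds close to Vizing's either discard a small set or restrict the geometry of the graph. Off a null set, $\Delta+1$ colors suffice by work of Greb\'ik and Pikhurko \cite{GP} and Greb\'ik \cite{Gr}, and off a meager set $\Delta+2$ suffice by work of Qian and Weilacher \cite{QW}. Borel results are known for graphs of subexponential growth \cite{BD} and under hypotheses on the asymptotic separation index \cite{BW,W24}. The shift graph of $\F_n$ satisfies neither kind of hypothesis when $n \geq 2$, and to our knowledge no upper bound below $3n$ was known for any $n$.

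Our proof also applies to list colorings. A \textit{Borel $k$-list assignment} is a Borel map $L$ giving each edge a $k$-element subset of $\N$. The \textit{Borel list edge chromatic number} $\ch_B'(G)$ is the least $k$ such that for every such $L$ there is a Borel edge coloring in which each edge $e$ gets a color from $L(e)$. The greedy bound $2\Delta-1$ holds here too. For this invariant the group does matter, and now the generators of order two are the expensive ones.

\begin{theorem}\label{th:list}
Let $\Gamma$ be a marked group of degree $d$, with exactly $t$ generators of order two.
\begin{enumerate}[label=(\roman*)]
\item The Schreier graph $G$ of any Borel action of $\Gamma$ has $\ch_B'(G) \leq d+t+O(d^{2/3})$.
\item If the Cayley graph of $\Gamma$ is a tree, then $\ch_B'(F(2^\Gamma)) \geq d+t-1$.
\end{enumerate}
\end{theorem}

Thus the shift graphs of $\F_n$ and $(\Z/2\Z)^{*2n}$ have Borel list edge chromatic numbers $(2+o(1))n$ and $4n-1$, respectively. Asymptotically, no larger ratio is possible for isomorphic Cayley graphs.

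Both upper bounds use the group action only through the following structure. A \textit{ranking} of a graph $G$ assigns a number $r(x,e) \in \N=\{0,1,\ldots\}$ to each vertex $x$ and each $e \in E(x)$, so that $r(x,\cdot)$ is injective for every $x$. We say it has \textit{width} at most $D$ if
\begin{equation}\label{eq:width}
r(x,e)+r(y,e) < D \quad \textnormal{for every edge } e=\{x,y\}.
\end{equation}
Note that $G$ then has maximum degree at most $D$.

\begin{theorem}\label{th:rank}
If a Borel graph $G$ has a Borel ranking of width at most $D$, then $\ch_B'(G) \leq D+O(D^{2/3})$.
\end{theorem}

The starting point is Galvin's \cite{Ga} proof of the list coloring conjecture for bipartite multigraphs, in which each color class is a stable matching. We give each color its own bipartition of the vertices, so that an edge can use only about half of its list. This would double the number of colors needed, unless only about half of the edge's competitors take colors from that half. We cannot control the stable matchings well enough to guarantee this. Instead we choose the bipartitions so that, whatever the matchings do, each vertex treats only a few of its edges unfairly. The vertex can then afford to give those edges top priority.

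By Petersen's 2-factor theorem and Lemma \ref{lem:rankings} below, a finite graph of maximum degree $\Delta$ has a ranking of width at most $\Delta+1$. So Theorem \ref{th:rank} is a Borel extension of Kahn's theorem \cite{Ka} that finite graphs have list edge chromatic number $(1+o(1))\Delta$. In the finite setting the exponent $2/3$ was reached, up to a logarithmic factor, by H\"aggkvist and Janssen \cite{HJ}, and was later improved by Molloy and Reed \cite{MR}. Bernshteyn \cite{B19} proved a version of Kahn's theorem in the setting of measure, using a measurable Lov\'asz Local Lemma.

In Section \ref{sec:ex} we construct rankings and treat graphs with a Borel bipartition. In Section \ref{sec:proof} we prove Theorem \ref{th:rank} and deduce Theorem \ref{th:main}. In Section \ref{sec:lower} we prove Theorem \ref{th:list} and give a consequence for arbitrary Borel graphs. Section \ref{sec:probs} lists some open problems.

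\section{A First Case}\label{sec:ex}

We start with the rankings we need. Whenever we make a choice from a finite set below, it can be made in a Borel way by fixing a Borel linear order on $X$ and taking the least option.

\begin{lemma}\label{lem:rankings}
Let $G$ be a Borel graph on $X$.
\begin{enumerate}[label=(\roman*)]
\item Suppose $f_1,\ldots,f_n$ are Borel partial injections of $X$, $g_1,\ldots,g_t$ are Borel involutions of $X$, and every edge of $G$ has the form $\{x,f_i(x)\}$ or $\{x,g_j(x)\}$. Then $G$ has a Borel ranking of width at most $2n+2t$.
\item Suppose $G$ has maximum degree $\Delta$ and a Borel orientation with all outdegrees at most $m$. Then $G$ has a Borel ranking of width at most $\Delta+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), choose one representation of each edge $e$. If it is $\{x,f_i(x)\}$, put $r(x,e)=i-1$ and $r(f_i(x),e)=2n+t-i$. If it is $\{x,g_j(x)\}$, give $e$ rank $n+j-1$ at both ends. The three kinds of rank lie in disjoint intervals, and the maps are injective, so no rank is repeated at a vertex. The two ranks of an edge sum to $2n+t-1$ or to $2(n+j-1)$, and both are less than $2n+2t$.

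For (ii), number the edges at each vertex from $0$, beginning with the outgoing ones. An edge then has rank less than $m$ at its tail and less than $\Delta$ at its head.
\end{proof}

Suppose each vertex $x$ of a graph $H$ has a linear order on $E(x)$. A matching $M$ in $H$ is \textit{stable} if every edge $e \notin M$ has an endpoint at which some edge of $M$ precedes $e$. The algorithm of Gale and Shapley \cite{GS} finds stable matchings in finite bipartite graphs. It works just as well in the Borel setting, because it never reverses a rejection.

\begin{lemma}\label{lem:stable}
Let $H$ be a locally finite Borel graph on $X$, and let $X=A \sqcup B$ be a Borel partition such that every edge joins $A$ to $B$. For any Borel assignment of linear orders to the sets $E(x)$, there is a Borel stable matching.
\end{lemma}
\begin{proof}
We define Borel sets of \textit{rejected} edges $\emptyset=R_0 \subset R_1 \subset \cdots$ and sets of \textit{proposals} $P_i$. Let $P_i$ contain, for each $a \in A$, the first edge of $E(a) \setminus R_i$, if there is one. Obtain $R_{i+1}$ from $R_i$ by adding every edge of $P_i$ which is preceded by another edge of $P_i$ at its endpoint in $B$.

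The proposal of each $a \in A$ changes only finitely many times. Let $M$ be the Borel set of edges lying in $P_i$ for all large $i$. Then $M$ is a matching. Suppose $e=\{a,b\} \notin M$, with $a \in A$. If $e$ is never rejected, then the final proposal of $a$ lies in $M$ and precedes $e$ at $a$. If $e$ is rejected, then at that stage some proposal precedes $e$ at $b$. The first edge of $P_i$ at $b$ always belongs to $P_{i+1}$, so the first proposal at $b$ can only move earlier in the order. It is therefore eventually constant, and its final value is an edge of $M$ which precedes $e$ at $b$.
\end{proof}

With this in hand, Galvin's argument goes through unchanged. We include it since the proof of Theorem \ref{th:rank} refines the same count.

\begin{prop}\label{prop:galvin}
If $G$ has a Borel vertex 2-coloring and a Borel ranking of width at most $D$, then $\ch_B'(G) \leq D$.
\end{prop}
\begin{proof}
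Let $L$ be a Borel $D$-list assignment, and order each $E(x)$ by increasing rank. For $c=0,1,2,\ldots$, take a Borel stable matching in the graph of uncolored edges whose lists contain $c$, and give it the color $c$. Suppose $e=\{x,y\}$ is never colored. Then each $c \in L(e)$ is given to an edge which precedes $e$ at $x$ or at $y$. There are at most $r(x,e)+r(y,e)<D$ such edges and each receives only one color, a contradiction.
\end{proof}

The shift graph of an infinite marked group never has a Borel vertex 2-coloring (\cite{W20}, Proposition 1), so Proposition \ref{prop:galvin} does not apply to it. The hypothesis cannot simply be dropped. The shift graph of $\Z$ has a ranking of width 2 and needs 3 colors. Worse, a triangle with $n$ parallel edges on each side has a ranking of width $2n$ and needs $3n$ colors. Any proof of Theorem \ref{th:rank} must therefore use the absence of parallel edges. Ours uses it once, in Lemma \ref{lem:signs}.

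\section{Proof of Theorem \ref{th:rank}}\label{sec:proof}

Fix a Borel graph $G$ on $X$ with a Borel ranking $r$ of width at most $D$. By the greedy bound, we may assume that $D$ is larger than a suitable absolute constant. Put
\begin{equation}\label{eq:param}
\lambda = \lceil 3D^{2/3} \rceil, \qquad K = D+7\lambda.
\end{equation}
As $D$ is large, $K \leq 2D$. Fix a Borel $K$-list assignment $L$. We will construct a Borel edge coloring from these lists.

\subsection{Choosing the Bipartitions}

We need a way to make a random choice in a Borel fashion. The following is a local form of the method of conditional expectations of Erd\H{o}s and Selfridge \cite{ES}. A related argument appears in Bernshteyn's continuous Local Lemma \cite{B23}.

Suppose each vertex $x$ has a nonempty finite set $\Omega_x$, with the uniform measure, and a finite family $\B_x$ of \textit{bad events}. Each $B \in \B_x$ is a subset of $\prod_{y \in U(B)} \Omega_y$ for a specified set $U(B) \subset N[x]$, and $\PP(B)$ denotes its measure in this product. All of these data are assumed to depend on $x$ in a Borel way.

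\begin{lemma}\label{lem:choice}
Suppose that for every $x \in X$,
\begin{equation}\label{eq:choice}
\sum_{B \in \B_x} (D+2)^{|U(B)|}\, \PP(B) < 1.
\end{equation}
Then there is a Borel choice of $\omega(x) \in \Omega_x$ for which no bad event occurs.
\end{lemma}
\begin{proof}
For a partial choice $\omega$, let $u(B)$ be the number of vertices of $U(B)$ at which $\omega$ is undefined, and put
\[ \Phi_x = \sum_{B \in \B_x} (D+2)^{u(B)}\, \PP(B \mid \omega). \]
Initially $\Phi_x<1$ for all $x$. We claim that $\omega$ can be extended to any new vertex $y$ without increasing any $\Phi_x$. Only the vertices $x \in N[y]$ are affected, and there are at most $D+1$ of them. For each, let $\Phi_{x,y}$ be the sum of the terms of $\Phi_x$ with $y \in U(B)$; the other terms do not change. If $\omega(y)$ is chosen uniformly, the new value of $\Phi_{x,y}$ has expectation $1/(D+2)$ times the old value. By Markov's inequality, it exceeds the old value with probability at most $1/(D+2)$. Hence some choice works for all $x \in N[y]$.

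By Proposition 4.6 in \cite{KST}, we can partition $X$ into finitely many Borel sets, in each of which distinct points are at distance at least 3. Each $N[x]$ meets each of these sets at most once. So we may treat the sets one after another, applying the claim at all points of a set simultaneously. The resulting $\omega$ is Borel. At the end $\Phi_x$ is the number of events in $\B_x$ which occur, and it is still less than 1.
\end{proof}

A \textit{signing} is a family of functions $\sigma_c:X \rightarrow \{-1,1\}$, one for each color $c \in \N$. For an edge $e=\{x,y\}$, write
\[ \epsilon_c(e) = -\sigma_c(x)\sigma_c(y). \]
The edges with $\epsilon_c(e)=1$ are those which cross the bipartition given by $\sigma_c$.

A \textit{test} at a vertex $x$ consists of a sequence $e_1,\ldots,e_\lambda$ of distinct edges at $x$, together with a color $\tau_j \in L(e_j)$ for each $j$. Given a test and a color $c$, let
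\begin{equation}\label{eq:W}
J_c = \{ j \mid c \in L(e_j),\ c \leq \tau_j \}, \qquad
W_c = \max_{0 \leq m \leq \lambda}\ \sum_{j \in J_c,\ j \leq m} \epsilon_c(e_j).
\end{equation}
Thus $W_c \geq 0$, and $W_c=0$ for all but finitely many $c$.

\begin{lemma}\label{lem:signs}
There is a Borel signing such that:
\begin{enumerate}[label=(\alph*)]
\item for every edge $e$, more than $(K-\lambda)/2$ colors $c \in L(e)$ have $\epsilon_c(e)=1$;
\item every test at every vertex satisfies $\sum_c W_c^2 < 8\lambda K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C(x)$ be the union of the lists of the edges at $x$. Set $\sigma_c(x)=1$ for $c \notin C(x)$. We choose the remaining signs by Lemma \ref{lem:choice}, with $\Omega_x=\{-1,1\}^{C(x)}$. The family $\B_x$ has one event for each edge at $x$, namely the failure of (a), and one for each test at $x$, namely the failure of (b). These depend on $2$ and $\lambda+1$ vertices, respectively.

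If (a) fails for $e$, then $\sum_{c \in L(e)} \epsilon_c(e) \leq -\lambda$. By Hoeffding's inequality, this has probability at most $\exp(-\lambda^2/2K) \leq \exp(-2D^{1/3})$.

Now fix a test at $x$. Since $G$ has no parallel edges, the other endpoints of $e_1,\ldots,e_\lambda$ are distinct. Therefore the signs $\epsilon_c(e_j)$, for $1 \leq j \leq \lambda$ and $c \in L(e_j)$, are independent and uniform. It follows that the variables $W_c$ are independent, and that $W_c$ is the maximum of a simple random walk with $n_c=|J_c|$ steps. Note that
\[ n_c \leq \lambda \qquad \textnormal{and} \qquad \sum_c n_c \leq \lambda K. \]
When $n_c>0$, the maximal form of Hoeffding's inequality gives $\PP(W_c \geq a) \leq \exp(-a^2/2n_c)$ for all $a \geq 0$. In other words, $W_c^2/2n_c$ is stochastically dominated by an exponential variable of mean 1. Since $(1-u)\inv \leq \exp(2u)$ for $0 \leq u \leq 1/2$, we get
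\[ \EE \exp\left( \frac{W_c^2}{4\lambda} \right) \leq \left( 1-\frac{n_c}{2\lambda} \right)\inv \leq \exp\left( \frac{n_c}{\lambda} \right). \]
Multiplying over $c$ gives $\EE \exp( \sum_c W_c^2/4\lambda ) \leq \exp(K)$. By Markov's inequality, (b) fails for this test with probability at most $\exp(K-2K)=\exp(-K)$.

There are at most $D$ edges and at most $(DK)^\lambda$ tests at $x$. So the left side of (\ref{eq:choice}) is at most
\[ D(D+2)^2 \exp(-2D^{1/3}) + (DK)^\lambda (D+2)^{\lambda+1} \exp(-K). \]
Since $\lambda \log D = o(D)$, this tends to 0 as $D \rightarrow \infty$, and Lemma \ref{lem:choice} applies.
\end{proof}

\subsection{The Coloring}

Fix a signing as in Lemma \ref{lem:signs}. The rest of the argument is deterministic.

We color the edges in rounds $c=0,1,2,\ldots$. Each vertex $x$ keeps an integer \textit{score} for each edge of $E(x)$, initially 0, and regards some of these edges as \textit{promoted}, initially none. The two endpoints of an edge keep separate records. During a round, $x$ orders $E(x)$ by placing the promoted edges before the others, and using increasing rank within each of these two classes. Round $c$ has three steps.

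\begin{enumerate}[label=(\arabic*)]
\item Let $H_c$ be the graph of uncolored edges $e$ with $c \in L(e)$ and $\epsilon_c(e)=1$. It has the Borel bipartition given by $\sigma_c$. Using Lemma \ref{lem:stable}, take a Borel matching $M_c$ in $H_c$ which is stable for the current orders, and give its edges the color $c$.

\item Call an edge $e$ \textit{waiting} in this round if $c \in L(e)$ and $e$ is still uncolored after step (1). Say that a waiting edge $e$ \textit{loses at $x$} if $x$ is an endpoint of $e$ and some edge of $M_c$ precedes $e$ at $x$. This applies whether or not $e$ belongs to $H_c$.

\item Whenever $e$ loses at $x$ and is not promoted at $x$, add $\epsilon_c(e)$ to its score at $x$. If that score is now $\lambda$, then $e$ is promoted at $x$ in all later rounds.
\end{enumerate}

By induction, the orders, matchings and scores are all Borel. Each color class is a matching, and each colored edge has a color from its list. It remains to show that every edge is colored. The key point is that promotions are rare.

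\begin{lemma}\label{lem:few}
Fewer than $\lambda$ edges are ever promoted at any vertex $x$.
\end{lemma}
\begin{proof}
Suppose, to the contrary, that $e_1,\ldots,e_\lambda$ are all eventually promoted at $x$. Number them so that $r(x,e_1)>\cdots>r(x,e_\lambda)$, and let $\tau_j$ be the round in which the score of $e_j$ at $x$ reaches $\lambda$. Since $e_j$ is waiting in that round, $\tau_j \in L(e_j)$. So we have a test at $x$. Define $J_c$ and $W_c$ by (\ref{eq:W}).

Consider the sum of the scores of these $\lambda$ edges at $x$. It starts at 0 and ends at $\lambda^2$. In round $c$, only the scores of the edges $e_j$ with $j \in J_c$ can change. All of these edges are waiting in round $c$, since $e_j$ is still uncolored after round $\tau_j$, and none of them is yet promoted at $x$. They are therefore ordered by rank at $x$. Hence if $j'<j$ both lie in $J_c$ and $e_j$ loses at $x$, then so does $e_{j'}$. The indices of the losing edges thus form an initial segment of $J_c$, and the sum of the scores increases by at most $W_c$.

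The sum does not change at all unless $M_c$ has an edge at $x$. Let $T$ be the set of rounds in which it does. Then $|T| \leq |E(x)| \leq D$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:signs}(b),
\[ \lambda^4 \leq \Big( \sum_{c \in T} W_c \Big)^2 \leq D \sum_c W_c^2 < 8\lambda DK \leq 16 \lambda D^2. \]
This gives $\lambda^3<16D^2$, whereas $\lambda^3 \geq 27D^2$ by (\ref{eq:param}).
\end{proof}

\begin{lemma}\label{lem:losses}
Let $e \in E(x)$. The number of rounds $c$ such that $\epsilon_c(e)=1$ and $e$ loses at $x$ is at most $(r(x,e)+3\lambda)/2$.
\end{lemma}
\begin{proof}
Let $p$ be the number of rounds in which $e$ loses at $x$ while not promoted there, and $q$ the number in which it loses at $x$ while promoted there. Each loss is to a different edge of $E(x)$, since an edge is colored only once. In the first $p$ losses, that edge either has smaller rank than $e$ at $x$ or is promoted at $x$. In the last $q$, it is promoted at $x$. By Lemma \ref{lem:few},
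\[ p+q \leq r(x,e)+\lambda \qquad \textnormal{and} \qquad q \leq \lambda. \]
The sum of $\epsilon_c(e)$ over the first $p$ losses is the final score of $e$ at $x$, which is at most $\lambda$. So at most $(p+\lambda)/2$ of these losses have $\epsilon_c(e)=1$. The number we want is therefore at most
\[ \frac{p+\lambda}{2}+q = \frac{(p+q)+q+\lambda}{2} \leq \frac{r(x,e)+3\lambda}{2}. \qedhere \]
\end{proof}

We can now finish the count.

\begin{proof}[Proof of Theorem \ref{th:rank}]
Suppose $e=\{x,y\}$ is never colored. For each $c \in L(e)$ with $\epsilon_c(e)=1$, we have $e \in H_c \setminus M_c$, so by stability $e$ loses at $x$ or at $y$ in round $c$. Lemma \ref{lem:signs}(a), Lemma \ref{lem:losses} and (\ref{eq:width}) now give
\[ \frac{K-\lambda}{2} < \frac{r(x,e)+r(y,e)+6\lambda}{2} < \frac{D+6\lambda}{2}. \]
This contradicts $K=D+7\lambda$. Hence every edge is colored, and $\ch_B'(G) \leq D+7\lceil 3D^{2/3} \rceil$ for all sufficiently large $D$.
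\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let the generating set consist of $t$ elements of order two and $n$ other pairs $\{s_i,s_i\inv\}$, so that $d=2n+t$. The edges coming from the elements of order two form a union of $t$ Borel matchings, and we color them with $t$ colors. Every remaining edge has the form $\{x,s_i \cdot x\}$. By Lemma \ref{lem:rankings}(i), applied with no involutions, the graph of these edges has a Borel ranking of width at most $2n$. By Theorem \ref{th:rank}, it can be colored with $2n+O(n^{2/3})$ further colors.
\end{proof}

Corollary \ref{cor:main} follows, since a shift graph of degree $d$ needs at least $d$ colors.

\section{List Colorings and Generators of Order Two}\label{sec:lower}

Part (i) of Theorem \ref{th:list} is now immediate. With $d=2n+t$ as above, Lemma \ref{lem:rankings}(i) gives the whole Schreier graph a Borel ranking of width at most $2n+2t=d+t \leq 2d$, and Theorem \ref{th:rank} applies.

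For the lower bound we relate lists to orientations. Let $o_B(G)$ be the least $m$ such that $G$ has a Borel orientation with all outdegrees at most $m$.

\begin{prop}\label{prop:orient}
Every Borel graph $G$ of maximum degree $\Delta$ satisfies
\[ 2o_B(G)-1 \leq \ch_B'(G) \leq \Delta+o_B(G)+O(\Delta^{2/3}). \]
\end{prop}
\begin{proof}
The upper bound follows from Lemma \ref{lem:rankings}(ii) and Theorem \ref{th:rank}, since $o_B(G) \leq \Delta$.

For the lower bound, it suffices to show that $\ch_B'(G) \leq 2m$ implies $o_B(G) \leq m$. Take a Borel vertex coloring $\kappa$ of $G$ with finitely many colors, and fix pairwise disjoint $m$-element sets $T_i \subset \N$, one for each color $i$. Give the edge $\{x,y\}$ the list $T_{\kappa(x)} \cup T_{\kappa(y)}$, and take a Borel edge coloring from these lists. Orient each edge away from the endpoint $x$ for which its color lies in $T_{\kappa(x)}$. The edges leaving $x$ have distinct colors in $T_{\kappa(x)}$, so there are at most $m$ of them.
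\end{proof}

In particular, for any sequence of Borel graphs with $\Delta \rightarrow \infty$, the greedy bound $2\Delta-1$ on $\ch_B'$ is asymptotically sharp if and only if $o_B=(1-o(1))\Delta$.

To bound $o_B$ from below we use Theorem 1.6 of Marks \cite{M16}. It implies that if $\Lambda$ and $\Lambda'$ are countable groups and $A \subset F(\N^{\Lambda * \Lambda'})$ is Borel, then there is either a Borel $\Lambda$-equivariant map from $F(\N^\Lambda)$ into $A$, or a Borel $\Lambda'$-equivariant map from $F(\N^{\Lambda'})$ into the complement of $A$. We need the following form of it.

\begin{lemma}\label{lem:marks}
Let $\Gamma=\Gamma_1 * \cdots * \Gamma_m$ be a free product of countable groups, and let $A_1,\ldots,A_m$ be Borel sets covering $F(2^\Gamma)$. Then for some $i$ there is a Borel $\Gamma_i$-equivariant map $F(\N^{\Gamma_i}) \rightarrow A_i$.
\end{lemma}
\begin{proof}
By \cite{ST}, we may pull the sets back to $F(\N^\Gamma)$, and we prove the statement for that space by induction on $m$. The case $m=1$ is trivial. Otherwise, apply Marks' theorem to $A_1$, with $\Lambda=\Gamma_1$ and $\Lambda'=\Gamma_2 * \cdots * \Gamma_m$. In the first alternative we are done. In the second, the preimages of $A_2,\ldots,A_m$ cover $F(\N^{\Lambda'})$, and the inductive hypothesis applies.
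\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list}(ii)]
Since its Cayley graph is a tree, $\Gamma$ is a free product $\Gamma_1 * \cdots * \Gamma_{n+t}$ of $n$ copies of $\Z$ and $t$ copies of $\Z/2\Z$ with their standard generators, where $d=2n+t$.

Fix a Borel orientation of $F(2^\Gamma)$. Let $A_i$ be the set of vertices with no outgoing edge coming from a generator of $\Gamma_i$. Every $\Gamma_i$-orbit contains such an edge, along with its tail, so $A_i$ does not contain a whole $\Gamma_i$-orbit. By Lemma \ref{lem:marks}, the sets $A_i$ do not cover $F(2^\Gamma)$. A vertex outside all of them has outdegree at least $n+t$. Thus $o_B(F(2^\Gamma)) \geq n+t$, and Proposition \ref{prop:orient} gives
\[ \ch_B'(F(2^\Gamma)) \geq 2(n+t)-1=d+t-1. \qedhere \]
\end{proof}

\section{Further Problems}\label{sec:probs}

\subsection{The Error Term}

Some error term is needed in Theorem \ref{th:main} for every free group, as is known from Marks' method. Indeed, a Borel edge coloring of $F(2^{\F_n})$ with $2n$ colors would give a Borel perfect matching. Apply Lemma \ref{lem:marks}, taking $A_i$ to be the set of vertices matched along the $i$th generator. This yields a Borel perfect matching of $F(\N^\Z)$, and hence a Borel vertex 2-coloring of it, which does not exist. What remains of Problem \ref{prob:free} is therefore the gap
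\[ 2n+1 \leq \chi_B'(F(2^{\F_n})) \leq 2n+O(n^{2/3}). \]

\begin{prob}\label{prob:error}
Is $\chi_B'(F(2^{\F_n}))-2n$ bounded? Is it always equal to $1$?
\end{prob}

A single $n$ for which this difference exceeds $1$ would give a positive answer to Problem \ref{prob:iso}. Our constants are too large to say anything new for small $n$, and we do not know whether $\chi_B'(F(2^{\F_2}))$ is $5$ or $6$.

\subsection{Continuous Colorings}

The coloring behind the upper bound in (\ref{eq:trivial}) can be taken to be continuous. In our construction every step is local except for Lemma \ref{lem:stable}, where a rejection can set off an arbitrarily long chain of further rejections. So we ask:

\begin{prob}\label{prob:cont}
Does $F(2^{\F_n})$ have a continuous edge coloring with $(2+o(1))n$ colors? Does it have one with fewer than $3n$ colors for some $n$?
\end{prob}

By \cite{B23}, this is equivalent to asking for deterministic distributed algorithms which find such colorings in $O(\log^* N)$ rounds on $N$-vertex subgraphs of the labeled Cayley graph.

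\end{document}
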